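\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\UU}{\mathscr U}
\newcommand{\CO}{\mathcal O}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CV}{\mathcal V}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathfrak X}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BT}{\mathbb T}
\newcommand{\bD}{\mathbf D}
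\newcommand{\HC}{\mathsf{HC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\hc}{\mathsf{hc}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\textbf{Two short proofs in the theory of mirabolic D-modules}}
\vskip 7mm

\begin{quote}\footnotesize
{\sc Abstract.} We reprove the two principal results of Finkelberg and Ginzburg on mirabolic $\D$-modules. The first identifies a module $\D/\D\g$ with a direct image from the open orbit. We derive it from the Nullstellensatz and the chain conditions for holonomic modules. The second says that the Harish-Chandra functor $\HC$ is exact on mirabolic character modules. We derive it from the fact that the group and the variety of pairs of opposite flags are affine. A regularity assertion that accompanies the first result is false as stated; we give a counterexample and prove a corrected version.
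\end{quote}

\bigskip
\centerline{\sf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{rl}
1.&{\tt Introduction}\\
2.&{\tt Direct images from the open orbit}\\
3.&{\tt Exactness of the Harish-Chandra functor}\\
4.&{\tt Regular singularities}
\end{tabular}
\end{center}

\section{Introduction}

\subsection{}
Consider a Harish-Chandra pair $(\D,G)$ on a smooth complex variety $X$. Suppose that $G$ is reductive, has the same dimension as $X$, and has finitely many orbits on $X$. Under a condition on the isotropy groups, Finkelberg and Ginzburg \cite[Theorem 2.3.1]{FG} show that a sufficiently negative, resp.\ positive, twist of $\D/\D\g$ is the $*$-extension, resp.\ $!$-extension, of its restriction to the open orbit. They use the theory of $b$-functions to get a surjection. To see that it is injective, they deform the moment map and apply the formula of \cite{G1} for the characteristic cycle of a direct image.

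The proof in Section 2 needs none of these tools. Consecutive twists are linked by multiplication by an equation of the boundary. A look at principal symbols shows that almost all of these maps are onto. A chain of surjections of noetherian modules stabilizes, and the limit of our chain is the direct image.

The closest relative of this result known to us is the logarithmic comparison theorem for free divisors of Calder\'on Moreno and Narv\'aez Macarro \cite{CN}. Its proof goes through Spencer resolutions, the annihilator of $f^t$, and Bernstein polynomials. We use the same filtration on $\D[t]$ as they do; it goes back to Kashiwara \cite{K}. Direct limits of such multiplication maps were used for hypergeometric systems by Schulze and Walther \cite{SW}.

\subsection{}
The other main result, \cite[Theorem 4.3.3]{FG}, concerns an adjoint pair $(\CH,\HC)$ relating $\D$-modules on $SL_n\times\BP^{n-1}$ to monodromic $\D$-modules on a torus bundle over a triple flag variety. It says that $\HC$ is exact on character modules. The proof in \cite{FG}, like that of its prototype \cite[Corollary 3.4]{BFO}, computes the global sections of $\HC$. It depends on the localization theorem and on the effect of intertwining functors on global sections. For character sheaves on a group, geometric proofs were later given by Chen and Yom Din \cite{CY} and, using hyperbolic localization, by Gonin, Ionov and Tolmachov \cite{GIT}. Both identify the functor with nearby cycles.

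In Section 3 we observe that $\HC$ and $\CH$ are \emph{both} direct images along affine morphisms. Hence both are right exact, and adjunction makes $\HC$ left exact. Neither localization nor nearby cycles enter, and the restrictions on the parameters disappear. The description of global sections, \cite[Theorem 4.4.4]{FG}, is bypassed and is not reproved here.

The view of the horocycle transform as convolution with a $\D$-module on the group is taken from \cite[\S3.1]{BFO}. Transferring a one-sided bound across an adjunction is a familiar device, cf.\ \cite[\S5.2]{BY}. We have not found the use of the two affine morphisms in the literature.

\subsection{}
Two points in the statements of \cite{FG} need correction. First, Theorem 2.3.1(i) there also asserts that $\D/\D\g$ has regular singularities for every locally trivial TDO. This is false, see \S\ref{counter}. We prove regularity under the isotropy condition of that theorem, and also, without that condition, for all TDO that come from torus bundles. The latter include those used in the applications in \cite{FG}. Second, one symbol in the printed formula for $\HC$ has to be read as explained in Remark \ref{convention}.

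\section{Direct images from the open orbit}

\subsection{}\label{setup}
Let a connected group $G$, with Lie algebra $\g$, act on a smooth connected variety $X$ of dimension $d$. Let $\D$ be a sheaf of twisted differential operators (TDO) on $X$, and assume that $(\D,G)$ is a Harish-Chandra pair \cite[\S1.8]{BB}. Thus $\D$ is $G$-equivariant, and there is an equivariant Lie algebra map $u\mapsto\vec u$ from $\g$ to first order operators such that $[\vec u,-]$ is the differential of the action on $\D$. The opposite TDO $\D^\opp$ gives a Harish-Chandra pair via $u\mapsto-\vec u$. For a character $\psi$ of $\g$, put $\g^\psi=\{\vec u-\psi(u):u\in\g\}$.

Fix an equivariant line bundle $\LL$ and put $\D_k=\LL^{k}\otimes\D\otimes\LL^{-k}$ for $k\in\Z$. These again give Harish-Chandra pairs, and $(\D_k)^\opp=(\D^\opp)_{-k}=:\D^\opp_{-k}$. Write $\chi_x$ for the character by which the isotropy algebra $\g_x$ acts on the fiber of $\LL$ at $x$.

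\begin{theorem}\label{criterion}
Assume that $G$ is reductive of dimension $d$ and has finitely many orbits on $X$. Let $\psi$ be any character of $\g$.

{\sf (i)} For each $k$, the module $\D_k/\D_k\g^\psi$ is holonomic, and
$$R{\mathscr H}om_{\D_k}(\D_k/\D_k\g^\psi,\D_k)\cong\D^\opp_{-k}/\D^\opp_{-k}\g^{-\psi}[-d].$$

{\sf (ii)} Let $j:U\hookrightarrow X$ be the open orbit. Let $s$ be a semi-invariant section of $\LL$, of weight $\phi$, whose zero set is $X\smallsetminus U$. Assume that
\begin{equation}\label{match}
\chi_x\ne\phi|_{\g_x}\qquad\text{for all }x\in X\smallsetminus U.
\end{equation}
Then, for $M_k:=\D_k/\D_k\g^{\psi+k\phi}$, the canonical maps give isomorphisms
$$M_k\iso j_*j^*M_k\quad(k\ll0),\qquad\qquad j_!j^*M_k\iso M_k\quad(k\gg0).$$
\end{theorem}

The formula in \cite{FG} also involves the modular character of $\g$, which vanishes since $G$ is reductive.

\subsection{Proof of part (i)}\label{koszul}
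This is the usual Koszul argument, as in \cite[\S6.1]{FG}. Replacing $\D$ by $\D_k$, we may take $k=0$. Let $\mu_u\in\CO(T^*X)$ be the symbol of $\vec u$. The common zero set $\Lambda$ of the $\mu_u$ is the union of the conormal bundles to the orbits. So $\dim\Lambda=d$, and $\D/\D\g^\psi$ is holonomic.

Moreover, the codimension of $\Lambda$ equals $\dim\g$, so the Koszul complex of the $\mu_u$ is exact except at its last term. It is the associated graded of the Chevalley--Eilenberg complex $\D\otimes\bigwedge^\bullet\g$ for right multiplication by $\g^\psi$. The latter complex is therefore a free resolution of $\D/\D\g^\psi$. The dual complex likewise has cohomology only in degree $d$. As $\g$ acts trivially on $\bigwedge^d\g$, this cohomology is $\D/\g^\psi\D=\D^\opp/\D^\opp\g^{-\psi}$. \qed

\subsection{Proof of part (ii)}\label{chain}
By (i), the dual of $M_k$ is the module $M_{-k}$ built from $(\D^\opp,-\psi)$. Duality exchanges $j_!$ and $j_*$, so only the first isomorphism needs proof.

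It suffices to check it on each member of a finite cover of $X$ by affine open sets $V$ on which $\LL$ has a nowhere vanishing section $\ell$. Put $D=\Gamma(V,\D)$, and define
$$s=f\ell,\qquad \xi_u=\vec u-\psi(u),\qquad c_u=\phi(u)-u(\ell)/\ell\in\CO(V).$$
Using $\ell$ to identify $\D_k$ with $\D$ over $V$, we get
$$M_k=D\Big/\sum\nolimits_{u\in\g}D(\xi_u-kc_u).$$
The equation $u(s)=\phi(u)s$ reads $[\xi_u,f]=c_uf$. Hence, in $D[f^{-1}]$,
\begin{equation}\label{shift}
(\xi_u-kc_u)\,f^m=f^m\,\big(\xi_u-(k-m)c_u\big),\qquad k,m\in\Z.
\end{equation}
In particular, right multiplication by $f$ induces maps $\beta_k:M_{k+1}\to M_k$. The cokernel of $\beta_k$ is $\CN/(t-k)\CN$, where $t$ is a central variable and
$$\CN:=D[t]\Big/\Big(D[t]f+\sum\nolimits_{u\in\g}D[t](\xi_u-tc_u)\Big).$$

\begin{lemma}\label{key}
As a $D$-module, $\CN$ is finitely generated and holonomic.
\end{lemma}

\begin{proof}
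Filter $D[t]$ by order, giving $t$ order one. Then $\operatorname{gr}\CN$ is a quotient of the ring
$$A=\CO(T^*V)[t]\big/(f,\ \mu_u-tc_u:\ u\in\g).$$
Let $(x,\eta,t)$ be a closed point of $\operatorname{Spec}A$. Since $f(x)=0$, condition \eqref{match} provides $u\in\g_x$ with $c_u(x)=\phi(u)-\chi_x(u)\ne0$. For this $u$ we have $\mu_u(x,\eta)=0$, which forces $t=0$. By the Nullstellensatz, $t$ is nilpotent in $A$. So $A$, and with it $\operatorname{gr}\CN$, is a finite $\CO(T^*V)$-module supported on $\Lambda$.
\end{proof}

Thus $\CN$ has finite length. By the Chinese remainder theorem, it maps onto $\bigoplus_{k\in I}\CN/(t-k)\CN$ for every finite set $I\subset\Z$. It follows that all but finitely many $\beta_k$ are surjective. For $k_0\ll0$ we obtain a chain of surjections
$$M_{k_0}\twoheadrightarrow M_{k_0-1}\twoheadrightarrow M_{k_0-2}\twoheadrightarrow\cdots.$$
Since $M_{k_0}$ is noetherian, the kernels of the composite maps stabilize. Hence $\beta_k$ is bijective for all $k\ll0$, and then $M_k\iso\varinjlim_mM_{k-m}$.

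It remains to compute the limit. By \eqref{shift}, right multiplication by $f^{-m}$ identifies $M_{k-m}$ with $Df^{-m}/\sum_uDf^{-m}(\xi_u-kc_u)$. The transition maps become those induced by the inclusions $Df^{-m}\subset Df^{-m-1}$. Therefore
$$\varinjlim\nolimits_mM_{k-m}=D[f^{-1}]\Big/\sum\nolimits_uD[f^{-1}](\xi_u-kc_u)=j_*j^*M_k,$$
and the map from the term $m=0$ is the canonical one. \qed

\section{Exactness of the Harish-Chandra functor}

\subsection{Notation}
We work with bounded complexes of (twisted) $\D$-modules with holonomic cohomology, and with the standard $t$-structure. For a morphism $f$ of smooth varieties, $f_*$ is the $\D$-module direct image and $f^\circ$ is the derived $\CO$-module pull-back. The latter is $t$-exact if $f$ is smooth. Tensor products are derived and taken over $\CO$.

We use base change, the projection formula, and the usual adjunctions, see \cite[\S\S1.7, 3.2]{HTT}. We also use that \emph{$f_*$ is right $t$-exact when $f$ is a projection along a smooth affine variety}. Indeed, $f_*$ is then computed by the relative de Rham complex, which sits in degrees $\le0$.

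Let $G=SL_n$, with Borel subgroup $B$, unipotent radical $N$, Cartan torus $\BT=B/N$, and longest Weyl group element $w_0$. Put $\CB=G/B$, $\tB=G/N$, and
$$Y=\tB^2/\BT,\qquad Y'=\tB^2/\BT,\qquad Z=\tB^3/\BT,$$
where $t\in\BT$ acts on the right by $(t,t)$, by $(t,w_0t)$, and by $(t,t,w_0t)$, respectively. Both $Y$ and $Y'$ are $\BT$-torsors over $\CB\times\CB$. Let $j:\UU\hookrightarrow Y'$ be the preimage of the set of pairs of opposite flags. That set is the quotient of $G$ by a maximal torus, so \emph{$\UU$ is affine}.

Let $\BP=\BP^{n-1}$ and $\X=G\times\BP$. Fix any $c\in\C$. On a product with $\BP$, all $\D$-modules are twisted by $c$ along $\BP$. In the notation of \cite{FG}, $Y\times\BP=\mathfrak B_{1,1}$ and $Y'\times\BP=\mathfrak B_{1,w_0}$.

\subsection{The functors}\label{functors}
We recall the definition of $\CH$ and $\HC$, together with the standard facts, (A) and (B) below, on which it rests. Consider the maps
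$$\X\xleftarrow{\ p\ }G\times\CB\times\BP\xrightarrow{\ q\ }Y\times\BP,\qquad p(g,y\BT,l)=(g,l),\quad q(g,y\BT,l)=(gy,y,gl).$$
They are compatible with the twists because the TDO on $\BP$ is $G$-equivariant. Both are smooth of relative dimension $\dim\CB$, and $p$ is proper. Hence $\ch:=p_*q^\circ$ is left adjoint to $\hc:=q_*p^\circ$.

Call a complex on $Y\times\BP$ or $Y'\times\BP$ \emph{monodromic} if its cohomology is equivariant for the diagonal action of $G$ and monodromic for the right action of $\BT\times\BT$. Such a complex splits according to generalized monodromy. Fix any $\lambda\in(\Lie\BT)^*$. Let $\bD$, resp.\ $\bD'$, be the category of monodromic complexes on $Y\times\BP$, resp.\ $Y'\times\BP$, with generalized monodromy $(\lambda,-\lambda)$, resp.\ $(\lambda,-w_0\lambda)$, modulo the weight lattice. Both categories are stable under truncation.

A \emph{mirabolic character module} is a coherent $G$-equivariant $\D$-module on $\X$ on whose local sections the bi-invariant differential operators on $G$ act locally finitely.

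\smallskip
(A) \emph{A character module $\CF$ is holonomic, and $\hc(\CF)$ is monodromic.}
\smallskip

For holonomicity, see \cite[\S5]{GG} and \cite[\S\S4--5]{FG1}. The second assertion holds as in \cite{G2}: locally over $\CB$, the cohomology of $\hc(\CF)$ is the $(\Lie N)$-homology of $\CF$. By the Casselman--Osborne lemma, the center of $\mathcal U\g$ acts there through $\mathcal U(\Lie\BT)$, which is finite over that center. So $\Lie\BT$ acts locally finitely.

Let $q_{12}$, $q_{13}$, $q_{23}$ be the projections of $Z\times\BP$ to $Y\times\BP$, $Y'\times\BP$, $Y'$, respectively. A module $\CR$ on $Y'$ can be convolved with a complex $\CM$ on $Y\times\BP$, and with a complex $\CV$ on $Y'\times\BP$:
$$\CM*\CR=q_{13*}(q_{12}^\circ\CM\otimes q_{23}^\circ\CR),\qquad
\CV*\CR=q_{12*}(q_{13}^\circ\CV\otimes q_{23}^\circ\CR).$$
The orbit space $G\backslash\UU$ is a $\BT$-torsor. On it, tensor the rank one local system of monodromy $\pm\lambda$ with the local system $\C[\pi_1(\BT)]/J^m$, where $J$ is the augmentation ideal. Let $\CE^\pm_m$ be the pull-back of the result to $\UU$. We get two projective systems of modules on $Y'$,
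$$\CR_!=(j_!\CE^+_m)_{m\ge1},\qquad\CR_*=(j_*\CE^-_m)_{m\ge1}.$$
The next fact is the invertibility of the long intertwining functor, see \cite[\S5]{BG} and also \cite[\S3.2]{BFO}. The factor $\BP$ is only a parameter in it.

\smallskip
(B) \emph{For $\CM\in\bD$ and $\CV\in\bD'$, the pro-objects $\CM*\CR_!$ and $\CV*\CR_*$ are isomorphic to ordinary objects. The resulting functors $\bD\rightleftarrows\bD'$ are mutually inverse equivalences.}
\smallskip

In particular, if all terms of one of these pro-objects lie in degrees $\le0$, then so does the object it defines. Now put
$$\HC(\CF)=\hc(\CF)*\CR_!\in\bD',\qquad\CH(\CV)=\ch(\CV*\CR_*).$$
The summands of $\hc(\CF)$ with monodromy other than $(\lambda,-\lambda)$ are orthogonal to $\bD$. They are also killed by $*\,\CR_!$, since a nontrivial rank one local system on $\BT$ has no cohomology. So (B) gives, for $\CV\in\bD'$,
\begin{equation}\label{adj}
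\Hom(\CH(\CV),\CF)=\Hom(\CV*\CR_*,\hc(\CF))=\Hom(\CV,\HC(\CF)).
\end{equation}

\begin{theorem}\label{exact}
For all $\lambda$ and $c$, the functor $\HC$ restricts to an exact functor from mirabolic character modules to the abelian category of modules in $\bD'$.
\end{theorem}

\begin{remark}\label{convention}
In \cite{FG} the functor $\hc$ is printed as $q_!p^*[\dim\CB]$, but it is used as the right adjoint of $\ch$. We have taken the right adjoint, as in \cite{BFO}. With the usual meaning of $q_!$, the printed formula differs from ours by the shift $[-2\dim\CB]$ on $\CO_\X$, and would not give an exact functor. We have also dropped a twist by the canonical bundle of $\CB$, which is an exact equivalence.
\end{remark}

\subsection{Proof of Theorem \ref{exact}}
There is a cartesian square of smooth maps
$$\xymatrix{
G\times Y'\times\BP\ar[r]^-{\tilde q}\ar[d]_{v}&Z\times\BP\ar[d]^{q_{12}}\\
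G\times\CB\times\BP\ar[r]^-{q}&Y\times\BP
}$$
where $\tilde q(g,y,z,l)=(gy,y,z,gl)$ and $v$ forgets $z$. Put $\pi=pv$, $r=q_{23}\tilde q$ and $a=q_{13}\tilde q$. Then $\pi$ and $r$ are the projections of $G\times Y'\times\BP$ to $\X$ and to $Y'$, while $a(g,y,z,l)=(gy,z,gl)$. Base change gives $q_{12}^\circ q_*=\tilde q_*v^\circ$ and $q^\circ q_{12*}=v_*\tilde q^\circ$. With the projection formula, this yields, for any module $\CR$ on $Y'$,
\begin{equation}\label{two}
\hc(\CF)*\CR=a_*(\pi^\circ\CF\otimes r^\circ\CR),\qquad
\ch(\CV*\CR)=\pi_*(a^\circ\CV\otimes r^\circ\CR).
\end{equation}

\emph{Step 1: for a character module $\CF$, the complex $\HC(\CF)$ lies in degrees $\le0$.}
Take $\CR=j_!\CE^+_m$ in the first formula. The complex $\pi^\circ\CF\otimes r^\circ\CR=\CF\boxtimes\CR$ sits in degree $0$. Up to the automorphism $(g,y,z,l)\mapsto(g,gy,z,gl)$, the map $a$ is the projection along $G$. Since $G$ is affine, $a_*$ is right $t$-exact. This holds for every $m$, and the claim follows.

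\smallskip
\emph{Step 2: the functor $\CH$ is right $t$-exact.}
Take $\CR=j_*\CE^-_m$ in the second formula. By the projection formula for the open imbedding, the right hand side is the direct image of
$$(a^\circ\CV)|_{G\times\UU\times\BP}\otimes r^\circ\CE^-_m$$
under the projection $G\times\UU\times\BP\to\X$. Smooth pull-back and tensoring with a local system are $t$-exact. Since $\UU$ is affine, the direct image is right $t$-exact. Again this holds for every $m$.

\smallskip
\emph{Step 3.}
Let $\CF$ be a character module and put $\CV=\tau^{\le-1}\HC(\CF)$. By Step 2, $\CH(\CV)$ lies in degrees $\le-1$, so it has no nonzero maps to $\CF$. By \eqref{adj}, the canonical map $\CV\to\HC(\CF)$ is zero. Hence $\CV=0$. Together with Step 1, this shows that $\HC(\CF)$ sits in degree $0$. As $\HC$ is triangulated, it takes short exact sequences to short exact sequences. \qed

\section{Regular singularities}

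Nothing in this section is used above. We return to the setting of Theorem \ref{criterion} and assume that $\D$ is \emph{locally trivial}, that is, \'etale locally isomorphic to the untwisted sheaf $\D_X$. Following \cite[\S2.1]{FG}, call a holonomic module \emph{regular at $x$} if, in such a trivialization, its restriction to each smooth curve through $x$ has at worst a regular singularity at $x$.

\subsection{A counterexample}\label{counter}
Let $G=SL_2$ act on the threefold $X=(\C^2\smallsetminus0)\times\BP^1$, with points $(v,[w])$. There are two orbits: $U=\{\det(v,w)\ne0\}$ and its complement. For a nonzero linear form $\gamma$ on $\C^2$, put
$$X_\gamma=\{\gamma(v)\ne0\},\qquad h_\gamma=\frac{\gamma(w)}{\gamma(v)\det(v,w)}.$$
On $X_\gamma$, the function $h_\gamma$ has a simple pole along $X\smallsetminus U$. The difference $h_\gamma-h_{\gamma'}$ is a constant multiple of $1/\gamma(v)\gamma'(v)$, so it is regular on $X_\gamma\cap X_{\gamma'}$. Hence the sheaves $e^{-h_\gamma}\D_{X_\gamma}e^{h_\gamma}$ glue to a locally trivial TDO $\D\subset j_*\D_U$.

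The group permutes the $h_\gamma$, so it preserves $\D$. Differentiating $h_{g\gamma}-h_\gamma$ at $g=1$ shows that $u(h_\gamma)$ is regular on $X_\gamma$ for $u\in\g$. So the vector fields of the action lie in $\D$, and $(\D,G)$ is a Harish-Chandra pair.

The restriction of $\D/\D\g$ to $U$ is $\CO_U$. In the trivialization over $X_\gamma$ it becomes $\CO_U\,e^{h_\gamma}$. On the curve $\{v\}\times\BP^1$, this connection is irregular at $[w]=[v]$.

\subsection{The corrected statement}
Say that $\D$ is \emph{of monodromic type} if the pair $(\D,G)$ is the one attached to a $G$-equivariant torsor $\widetilde X\to X$ under a torus $S$ and to a weight in $(\Lie S)^*$.

\begin{proposition}
In the setting of Theorem \ref{criterion}, the module $\D_k/\D_k\g^\psi$ is regular at every point of $X$, for all $k$ and $\psi$, in each of the following cases:

{\sf (a)} $\D$ is locally trivial and the hypotheses of part {\sf (ii)} hold;

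{\sf (b)} $\D$ is of monodromic type.
\end{proposition}

\begin{proof}
Both hypotheses pass to $\D_k$, so it is enough to treat $M_0=\D/\D\g^\psi$.

(a) We keep the notation of \S\ref{chain}. First we show that all the $M_k$ have the same composition factors. Let $K$ be the Chevalley--Eilenberg complex of $D[t]/D[t]f$, on which $u$ acts by right multiplication by $\xi_u-tc_u$. Then $\operatorname{gr}K$ is the Koszul complex of $d$ functions on the hypersurface $f=0$ in $T^*V\times\C$. Their zero set has codimension $d$, by the proof of Lemma \ref{key}. So $K$ is a resolution of $\CN$, free over $\C[t]$. On the other hand, $K/(t-k)K$ is the cokernel of the injective map, given by $f$, between the resolutions of $M_{k+1}$ and $M_k$ from \S\ref{koszul}. Thus $\beta_k$ has the same kernel and cokernel as the endomorphism $t-k$ of $\CN$. Since $\CN$ has finite length, $[M_{k+1}]=[M_k]$ in the Grothendieck group.

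By Theorem \ref{criterion}(ii), it now suffices to treat $j_*j^*M_0$. Work \'etale locally, so that $\D=\D_X$ and the components of $X\smallsetminus U$ have reduced equations $z_i=0$. As $\g$ trivializes the tangent bundle of $U$, the module $j^*M_0$ is $\CO_U$ with a connection $d+\alpha$. The form $\alpha$ is closed, and its value on the vector field of any $u\in\g$ is regular on $X$.

Let $x$ be a general point of $\{z_i=0\}$. Since there are finitely many orbits, the vector fields from $\g$ span the tangent space of this divisor at $x$. For $u\in\g_x$, we have $c_u(x)=m_i\cdot(u(z_i)/z_i)(x)$, where $m_i$ is the order of $f$ along the divisor. By \eqref{match}, this is nonzero for some $u\in\g_x$. Hence, near $x$, the vector fields from $\g$ generate all vector fields tangent to the divisor, and $\alpha$ has a logarithmic pole there. Its residue $\kappa_i$ is constant because $d\alpha=0$.

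The closed form $\alpha-\sum_i\kappa_i\,dz_i/z_i$ has no poles in codimension one, so it is regular. We absorb it into the trivialization of $\D$. Then $j_*j^*M_0=\CO[f^{-1}]\prod_iz_i^{\kappa_i}$, which is regular holonomic.

(b) Here the classical argument, on which the one in \cite[\S2.5]{FG} is modelled, applies; cf.\ \cite{H} and \cite[Theorem 11.6.1]{HTT}. The reductive group $H=G\times S$ has finitely many orbits on $\widetilde X$. The pull-back of $M_0$ is the untwisted module $\widetilde M=\D_{\widetilde X}/\D_{\widetilde X}(\Lie H)^\theta$, for a character $\theta$ of $\Lie H$. It is weakly $H$-equivariant, and the two actions of $\Lie H$ on it differ by $\theta$. So its pull-back under the action map is $\CO_H^\theta\boxtimes\widetilde M$. Here $\CO^\theta_H$ is a rank one connection given by an invariant $1$-form on the torus $H/[H,H]$, and is therefore regular.

Let $i:Hx\hookrightarrow\widetilde X$ be an orbit. Restricting to $H\times\{x\}$, we see that $i^\circ\widetilde M$ becomes regular after the smooth surjective pull-back to $H$. So it is regular. Finally, $\widetilde M$ is an iterated extension of shifts of the complexes $i_*i^\circ\widetilde M$, and is thus regular. Restriction to local sections of $\widetilde X\to X$ gives the result for $M_0$.
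\end{proof}

\end{document}
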